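\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Mbar}{\overline M}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ahilb}{A\text{-}\mathrm{Hilb}\,\C^3}
\newcommand{\arc}[1]{\langle #1\rangle}

\title{How to find the regular triangles of $\ahilb$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite diagonal subgroup $A\subset\SL(3,\C)$, Craw and Reid \cite{CR}
cut the junior simplex into regular triangles, and showed that tesselating
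these gives the fan of Nakamura's $\ahilb$. This note gives a short proof of
both statements. A general point of the simplex sees the three corners in
three directions. Exactly one Farey triple separates these directions, and
it gives the sides of the regular triangle containing the point. The charts
of $\ahilb$ are then found by following three monomials round a cycle.
\end{abstract}

\section{Statement of the result}

\subsection{The junior simplex and its lines}
Fix a finite diagonal subgroup $A\subset\SL(3,\C)$. Let $L$ be the lattice
obtained by adjoining to $\Z^3$ the weights $\frac1N(a_1,a_2,a_3)$ of the
elements of $A$. The \emph{junior simplex} $\De$ is the triangle spanned by
the standard basis $e_1,e_2,e_3$. It lies in an affine plane $\R^2_\De$,
whose lattice points are $\Z^2_\De=L\cap\R^2_\De$.

The \emph{Newton polygon} at $e_i$ is the convex hull of the lattice points
of $\De$ other than $e_i$. Let $f_{i,0},f_{i,1},\dots$ be its lattice points
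that are visible from $e_i$; these are the points given by the
Jung--Hirzebruch continued fraction of that corner. Let $L_{ij}$ be the line
from $e_i$ through $f_{i,j}$. The sides of $\De$ are among these lines.

\subsection{Regular triples and triangles}
Three vectors in a lattice of rank 2 form a \emph{regular triple} if each
pair of them is a basis and $\pm v_1\pm v_2\pm v_3=0$ for some choice of
signs. We count triples up to the order and the signs of their vectors.

A triangle with vertices in $\Z^2_\De$ is \emph{regular} if its sides lie on
lines $L_{ij}$, and the primitive vectors along them form a regular triple.
In suitable lattice coordinates $s,t$ it is given by $s,t\ge0$, $s+t\le r$.
The lines on which $s$, $t$ or $s+t$ is an integer cut it into $r^2$ basic
triangles, and this is its \emph{regular tesselation}.

\subsection{The main result}
An \emph{$A$-cluster} is an $A$-invariant subscheme $Z\subset\C^3$ whose
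coordinate ring $\Oh_Z$ is the regular representation. We write $\ahilb$ for
the fine moduli scheme of all $A$-clusters, and do not assume that it is
reduced or irreducible.

\begin{theorem}[Craw--Reid]\label{th:1}
The regular triangles have disjoint interiors, and their union is $\De$.
\end{theorem}

\begin{theorem}[Craw--Reid]\label{th:2}
Give every regular triangle its regular tesselation. The cones over the
resulting basic triangles are the maximal cones of a fan $\Si$, and $\ahilb$
is isomorphic over $\C^3/A$ to the toric variety $Y_\Si$.
\end{theorem}

Since $\Si$ subdivides the positive octant into basic cones generated by
points of $\De$, we recover the following.

\begin{cor}[Nakamura]
The scheme $\ahilb$ is smooth and irreducible, and resolves $\C^3/A$
crepantly.
\end{cor}

In particular, it makes no difference if one defines $\ahilb$ as the closure
of the locus of free orbits.

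\subsection{Earlier work}
Nakamura \cite{N} introduced $A$-graphs and their cones, and proved the
corollary for the component containing the free orbits; see also Reid
\cite{R}. Ito and Nakajima \cite{IN} treat the whole moduli scheme.
Bridgeland, King and Reid \cite{BKR} extend the corollary to non-Abelian
groups, and Ishii and Ueda \cite{IU} extend it to dimer models. The
description of the fan by regular triangles is that of \cite{CR}.

Section~\ref{sec:eq} below reworks Nakamura's theorem as presented in
\cite[\S4]{CR}. The seven equations, the division into ``up'' and ``down'',
and the idea of reducing a monomial next to a shoulder of the graph in two
ways all come from there. The cancellation argument of Lemma~\ref{lem:seven}
has counterparts there and in \cite[\S3]{K}. Charts indexed by monomial bases
are a standard tool for Hilbert schemes (see \cite{H}), and choosing graphs by
weights is the Gr\"obner viewpoint of \cite{CMT}.

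Regular triples are the triangles of the Farey tesselation, or the lax
superbases that form the vertices of Conway's tree \cite[Lecture~1]{Co}.
Lemma~\ref{lem:farey} is the familiar fact that three ends of this tree have a
unique centre. All of these borrowed statements are proved below.

\subsection{What is simpler}
The main new step, which I have not seen elsewhere, is
Proposition~\ref{prop:key}. It reduces Theorem~\ref{th:1} to the fact about
the tree. It replaces the concatenated continued fractions, long sides and
chains of contractions of \cite[\S2]{CR}.

For Theorem~\ref{th:2} we only pass from clusters to triangles. The free
orbits lie in every chart, so we never have to check that a system of
equations defines a cluster. Each chart is placed in its regular triangle by
a single formula, (\ref{eq:push}). This replaces the calculations with corner
triangles and meetings of champions, and the matching of exponents, in
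\cite[\S\S3 and 5]{CR}. We do not revisit the knock-out procedure for drawing
$\Si$, or the list of exceptional surfaces that \cite{CR} reads off from it.

\section{The view from a general point}\label{sec:view}

\subsection{Separating three directions}
Let $\Lambda$ be a lattice of rank 2. The lines through the origin of
$\Lambda_\R$ form a circle of \emph{directions}. A direction is
\emph{irrational} if it contains no nonzero lattice vector. A regular triple
\emph{separates} three irrational directions if its own three directions
alternate with them round the circle.

\begin{lemma}\label{lem:farey}
Any three distinct irrational directions $P_1,P_2,P_3$ are separated by
exactly one regular triple.
\end{lemma}

\begin{proof}
For a basis $v,v'$, write $\arc{v,v'}$ for the closed arc formed by the
directions of $\alpha v+\beta v'$ with $\alpha,\beta\ge0$.

\emph{Existence.} The arcs $\arc{v,v'}$ and $\arc{v,-v'}$ cover the circle, so
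we can start with an arc $\arc{v,v'}$ containing at least two of the $P_i$.
Cut it at $v+v'$. If one of the two parts still contains two of the $P_i$,
pass to that part and repeat. Take the starting basis to be orthonormal. Then
the integer $|v|^2|v'|^2$ increases at each step, and the angle of the arc is
$\arcsin(1/|v||v'|)$. As the $P_i$ are distinct, the process stops. At that
point $\arc{v,v+v'}$ and $\arc{v+v',v'}$ contain one $P_i$ each, and the
remaining arc contains the third. So $v,v',v+v'$ separates.

\emph{Uniqueness.} Suppose that $\tau$ separates, and let $\tau'$ be another
regular triple. Some vector of $\tau'$ lies strictly inside an arc
$\arc{v,v'}$ between consecutive directions of $\tau$. Up to sign, it is
$\alpha v+\beta v'$ with $\alpha,\beta\ge1$. A lattice vector with direction
outside this arc is $\pm(\gamma v-\delta v')$ with $\gamma,\delta\ge1$, and
the two do not form a basis, since $\alpha\delta+\beta\gamma\ge2$. Hence all
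of $\tau'$ lies in $\arc{v,v'}$. The complementary arc contains two of the
$P_i$, so $\tau'$ does not separate.
\end{proof}

\subsection{Three cevians}\label{ssec:cev}
Let $M\subset\Z^3$ be the dual lattice of $L$, consisting of the exponents of
invariant Laurent monomials. We view $m\in M$ as an affine function on
$\R^2_\De$, so that its three entries are the values $m(e_i)$. The vector
$u=(1,1,1)$ lies in $M$, and is the constant function $1$. The quotient
$\Mbar=M/\Z u$ is dual to the translation lattice of $\Z^2_\De$, and the class
$\bar m\in\Mbar$ is the linear part of $m$. The map $v\mapsto\det(v,-)$ is an
isomorphism from the translation lattice to $\Mbar$, taking $v$ to a form that
vanishes on $v$. We use it to regard regular triples as living in $\Mbar$.

A \emph{cevian} is a line joining a corner of $\De$ to a point of the closed
opposite side. Any two cevians meet in $\De$. Call $m$ \emph{balanced} if the
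median of its three entries is $0$. For nonconstant $m$, this says exactly
that the line $m=0$ is a cevian. Each class in $\Mbar$ has a unique balanced
representative, obtained by subtracting the median from every entry.

Given a regular triple $\tau$, choose signs so that its vectors add up to $0$.
Their balanced representatives then satisfy
\begin{equation}\label{eq:r}
 m_1+m_2+m_3=ru
\end{equation}
for an integer $r$. Changing all three signs if necessary, assume that
$r\ge0$, and set
\[
 R_\tau=\{m_1,m_2,m_3\ge0\}\subset\R^2_\De .
\]
Any two of the $m_i$ are lattice coordinates on $\Z^2_\De$. So $R_\tau$ is a
lattice point if $r=0$, and a lattice triangle of side $r$ otherwise. Its
vertices are intersections of cevians, so $R_\tau\subset\De$.

\subsection{Which triangle contains a given point?}
Call an interior point $w\in\De$ \emph{general} if its three coordinates are
linearly independent over $\Q$. General points are dense in $\De$, and
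$m(w)\notin\Z$ for every nonconstant $m\in M$. For such a point, let
\[
 P_i=\{\bar m : m(e_i)=m(w)\}\subset\Mbar_\R .
\]
These are three distinct irrational directions, corresponding to the lines
from $w$ to the three corners. Since $m(w)$ is a weighted average of the
$m(e_i)$, they cut $\Mbar_\R$ into the six open sectors $\pm S_1,\pm S_2,\pm
S_3$, where
\[
 S_i=\{\bar m : m(e_i)>m(w)\text{ and }m(e_j)<m(w)\text{ for }j\ne i\}.
\]
A triple separates the $P_i$ if and only if, for a suitable choice of signs,
it has one vector in each $S_i$.

A number exceeds the median of three others just when it exceeds at least two
of them. So for a balanced $m\in M$,
\begin{equation}\label{eq:sign}
 m(w)>0\iff\bar m\in S_1\cup S_2\cup S_3 .
\end{equation}

\begin{prop}\label{prop:key}
A general point $w$ lies in $R_\tau$ if and only if $\tau$ separates
$P_1,P_2,P_3$. In this case the functions in \eqref{eq:r} can be numbered so
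that $\bar m_i\in S_i$.
\end{prop}

\begin{proof}
If $w\in R_\tau$, then $\bar m_1,\bar m_2,\bar m_3$ lie in $S_1\cup S_2\cup
S_3$ by (\ref{eq:sign}). For each $i$, their values on $e_i-w$ are nonzero and
add up to $0$. So one of them is positive on $e_i-w$, and that one lies in
$S_i$.

Conversely, if $\tau$ separates, represent it by balanced $m_i$ with $\bar
m_i\in S_i$. A relation $\bar m_i=\bar m_j+\bar m_k$ is impossible, since the
two sides have opposite signs on $e_i-w$. So the relation in $\tau$ is $\bar
m_1+\bar m_2+\bar m_3=0$. By (\ref{eq:sign}) every $m_i(w)$ is positive, so
$r>0$ and $w\in R_\tau$.
\end{proof}

The Newton polygons have played no part so far. The condition involving them
turns out to hold automatically.

\begin{lemma}\label{lem:newton}
The regular triangles are exactly the $R_\tau$ with $r>0$.
\end{lemma}

\begin{proof}
Every $L_{ij}$ is a cevian, so a regular triangle equals $R_\tau$ for the
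triple $\tau$ along its sides.

Conversely, let $r>0$. Choose a general $w\in R_\tau$, and number the $m_i$ so
that $\bar m_i\in S_i$. Then $m_i(e_i)$ is positive, and larger than the other
two entries of $m_i$. Thus the side $m_j=0$ lies on a cevian out of some $e_i$
with $i\ne j$. Let $f$ be the first lattice point after $e_i$ on this cevian.
It lies in $\De$, because both ends of the side are lattice points of $\De$.

The function $h=m_i(e_i)-m_i$ is positive on $\De\setminus e_i$ and integral
on lattice points, so $h\ge1$ on the Newton polygon at $e_i$. Also $h(e_i)=0$,
and $h(f)=1$ because $m_i,m_j$ are lattice coordinates. Therefore $f$ is a
point of the Newton polygon visible from $e_i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By Lemma~\ref{lem:newton} the regular triangles lie in $\De$, so there are
finitely many. By Lemma~\ref{lem:farey} and Proposition~\ref{prop:key}, each
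general point lies in exactly one of them. The theorem follows, since general
points are dense.
\end{proof}

\subsection{Example: $\frac1{11}(1,2,8)$}\label{ssec:exa}
The balanced vectors $(2,-1,0)$, $(0,4,-1)$, $(0,-1,3)$ give a regular triple,
and their sum is $2u$. They cut out the regular triangle of side 2 with
vertices $e_1$, $\frac1{11}(3,6,2)$ and $\frac1{11}(1,2,8)$. The triple
$(2,-1,0)$, $(0,1,-3)$, $(-2,0,3)$ has $r=0$, and its three cevians meet at
$\frac1{11}(3,6,2)$.

\section{The charts of $\ahilb$}\label{sec:eq}

\subsection{Graphs}
Let $x_1,x_2,x_3$ be the coordinates on $\C^3$, and write $g\sim h$ if the
monomials $g,h$ belong to the same character of $A$. Thus $x_1x_2x_3\sim1$. An
\emph{$A$-graph} is a set $\Ga$ of monomials that is closed under taking
divisors and has exactly one member in each character. Write $[g]$ for the
member of $\Ga$ with $[g]\sim g$.

Let $U_\Ga\subset\ahilb$ be the open subscheme where $\Ga$ is a basis of
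$\Oh_Z$. These open sets cover $\ahilb$. Indeed, for any cluster $Z$ and any
monomial order, the monomials outside the initial ideal of $Z$ are a basis of
$\Oh_Z$, and so form an $A$-graph.

In the universal family over $U_\Ga$, each monomial satisfies an equation
\[
 g=c(g)\,[g]
\]
for a unique function $c(g)$ on $U_\Ga$. A family of clusters with basis $\Ga$
is the same thing as its multiplication table: three commuting operators
$g\mapsto c(x_ig)[x_ig]$ on the free module with basis $\Ga$, such that
$c(x_ig)=1$ whenever $x_ig\in\Ga$. Hence $U_\Ga$ is affine, and its coordinate
ring $B_\Ga$ is generated by the $c(x_ig)$ with $g\in\Ga$.

The ring of all Laurent polynomials is a free $\C[M]$-module with basis $\Ga$.
In other words, the family of free orbits in $(\C^\times)^3$ lies in every
$U_\Ga$. This gives a homomorphism
\begin{equation}\label{eq:rho}
 \rho\colon B_\Ga\to\C[M],\qquad c(g)\mapsto g/[g].
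\end{equation}

\subsection{Seven equations}
Fix $\Ga$. First note that
\begin{equation}\label{eq:nodiv}
 \text{if $g\in\Ga$ and $x_ig\notin\Ga$, then $x_i$ does not divide $[x_ig]$.}
\end{equation}
Otherwise $[x_ig]/x_i$ and $g$ would be distinct members of $\Ga$ in the same
character.

Let $x_i^{p_i}$ be the highest power of $x_i$ in $\Ga$. By (\ref{eq:nodiv}) we
can write $[x_i^{p_i+1}]=x_j^{a_{ij}}x_k^{a_{ik}}$, where
$\{i,j,k\}=\{1,2,3\}$; note that $0\le a_{ij}\le p_j$. Multiplying by $x_jx_k$
shows that $x_j^{a_{ij}+1}x_k^{a_{ik}+1}\sim x_i^{p_i}$. So among the
equations $g=c(g)[g]$ are the following seven, with $\xi_i,\la_i,\pi\in
B_\Ga$:
\begin{equation}\label{eq:seven}
 x_i^{p_i+1}=\xi_i\,x_j^{a_{ij}}x_k^{a_{ik}},\qquad
 x_j^{a_{ij}+1}x_k^{a_{ik}+1}=\la_i\,x_i^{p_i},\qquad
 x_1x_2x_3=\pi .
\end{equation}

\begin{lemma}\label{lem:seven}
If $g\in\Ga$ and $x_ig\notin\Ga$, then $x_ig$ and $[x_ig]$ are obtained from
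the left and right monomials of one of the equations \eqref{eq:seven} by
multiplying both by the same monomial.

Consequently $B_\Ga$ is generated by the $\xi_i$, the $\la_i$ and $\pi$, and
$\Ga$ consists of the monomials divisible by none of the seven left sides.
\end{lemma}

\begin{proof}
By (\ref{eq:nodiv}), the highest common factor of $x_ig$ and $[x_ig]$ divides
$g$. Cancelling it preserves the hypotheses, so assume that $x_ig$ and
$[x_ig]$ are coprime. Now count the variables occurring in $x_ig$.

If there is one, then $g=x_i^{p_i}$, and we have the $\xi_i$ equation.

If there are two, say $x_i$ and $x_j$, then $x_ig=x_ix_jh$ with $h\in\Ga$ not
involving $x_k$, and $[x_ig]=x_k^q$. Multiplying by $x_k$ gives $h\sim
x_k^{q+1}$, so $x_k^{q+1}\notin\Ga$. Hence $q=p_k$ and $h=[x_k^{p_k+1}]$, and
we have the $\la_k$ equation.

If there are three, then $[x_ig]=1$ and $x_ig=x_1x_2x_3h$ with $h\in\Ga$
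invariant. Hence $h=1$, and we have the $\pi$ equation.

It follows that each generator $c(x_ig)$ of $B_\Ga$ is $1$ or one of the seven
coefficients. Finally, no left side of (\ref{eq:seven}) lies in $\Ga$, and
every monomial outside $\Ga$ has a divisor $x_ig\notin\Ga$ with $g\in\Ga$.
\end{proof}

\subsection{Three shoulders in a cycle}
From now on $(i,j,k)$ runs through the cyclic permutations of $(1,2,3)$.

\begin{prop}\label{prop:updown}
One of the following sets of identities holds in $B_\Ga$:
\begin{align*}
 \text{up:}\quad&\la_k=\xi_i\xi_j\ \text{ for all $k$,}
   &\pi&=\xi_1\xi_2\xi_3;\\
 \text{down:}\quad&\xi_i=\la_j\la_k\ \text{ for all $i$,}
   &\pi&=\la_1\la_2\la_3.
\end{align*}
\end{prop}

\begin{proof}
Set
\[
 g_i=x_i^{p_i}x_j^{a_{kj}}\qquad\text{and}\qquad d_i=p_i-a_{ji}-a_{ki}.
\]
We show that multiplication by the variables moves the three ``shoulders''
$g_1,g_2,g_3$ round a cycle, forwards in the up case and backwards in the down
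case. The left sides of (\ref{eq:seven}) that do not involve $x_k$ are
\begin{equation}\label{eq:three}
 x_i^{p_i+1},\qquad x_j^{p_j+1},\qquad x_i^{a_{ki}+1}x_j^{a_{kj}+1}.
\end{equation}
None of them divides $g_i$, and only the first divides $x_ig_i$. So
Lemma~\ref{lem:seven} gives $g_i\in\Ga$ and
$[x_ig_i]=x_j^{a_{ij}+a_{kj}}x_k^{a_{ik}}$. As this monomial lies in $\Ga$, we
have $d_j\ge0$, and
\begin{equation}\label{eq:fwd}
 x_ig_i=\xi_i\,x_j^{-d_j}g_j .
\end{equation}

\emph{Up: suppose that some $d_j=0$.} Using (\ref{eq:fwd}) twice gives
\[
 g_i\sim x_kx_jx_ig_i\sim x_kx_jg_j\sim x_k^{1-d_k}g_k .
\]
The last monomial involves $x_k$, because $d_k\le p_k$. It therefore differs
from $g_i$, and so lies outside $\Ga$. It cannot then divide $g_k$, and this
forces $d_k=0$. Repeating the argument gives $d_i=0$.

Now (\ref{eq:fwd}) reads $x_ig_i=\xi_ig_j$ for every $i$. Two steps round this
cycle give $x_ix_jg_i=\xi_i\xi_jg_k$, whereas the $\la_k$ equation multiplied
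by $x_i^{a_{ji}}$ gives $x_ix_jg_i=\la_kg_k$. So $\la_k=\xi_i\xi_j$. Three
steps give $\pi=\xi_1\xi_2\xi_3$.

\emph{Down: suppose that $d_1,d_2,d_3\ge1$.} Then $a_{ki}<p_i$ and
$a_{kj}<p_j$, so $x_jg_i$ is divisible by the third monomial of
(\ref{eq:three}) and by neither of the others. Thus $x_jg_i\notin\Ga$, and
Lemma~\ref{lem:seven} gives
\[
 x_jg_i=\la_k\,x_i^{d_i-1}g_k\qquad\text{with }x_i^{d_i-1}g_k\in\Ga .
\]
By cyclic symmetry $x_ig_k\notin\Ga$ as well, and this forces $d_i=1$.

So $x_jg_i=\la_kg_k$ for every $i$. Two steps round this cycle give
$x_ix_jg_i=\la_k\la_jg_j$, whereas (\ref{eq:fwd}) gives $x_ix_jg_i=\xi_ig_j$.
So $\xi_i=\la_j\la_k$. Three steps give $\pi=\la_1\la_2\la_3$.
\end{proof}

\subsection{Each chart is a basic triangle}
Let $n_i\in M$ be the exponent of
$\rho(\xi_i)=x_i^{p_i+1}/x_j^{a_{ij}}x_k^{a_{ik}}$. Then $\rho(\la_i)$ has
exponent $u-n_i$.

\begin{cor}\label{cor:chart}
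The classes $\bar n_i$ form a regular triple, and $n_1+n_2+n_3$ is $u$ or
$2u$. The set
\[
 T_\Ga=\{0\le n_i\le1\text{ for }i=1,2,3\}\subset\R^2_\De
\]
is a basic triangle, and $\rho$ identifies $U_\Ga$ with the affine toric
variety $\C^3$ of the cone over $T_\Ga$.
\end{cor}

\begin{proof}
Put $t_i=\xi_i$ in the up case and $t_i=\la_i$ in the down case. By
Lemma~\ref{lem:seven} and Proposition~\ref{prop:updown}, $B_\Ga$ is generated
by $t_1,t_2,t_3$. Hence every ratio $g/[g]$ is a monomial in the $\rho(t_i)$.
These ratios include all the invariant monomials, whose exponents generate the
group $M$. So the exponents of the $\rho(t_i)$ are a basis of $M$. In
particular the $\rho(t_i)$ are algebraically independent, so $B_\Ga$ is the
polynomial ring in the $t_i$, and $\rho$ is injective.

This basis is $\{n_i\}$ or $\{u-n_i\}$, and its sum is $u$ because
$t_1t_2t_3=\pi$. This gives the first assertion. It also shows that the dual
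basis of $L$ lies in $\Z^2_\De$. The dual basis therefore spans a basic
triangle with barycentric coordinates $n_i$ or $u-n_i$, and in either case
this triangle is $T_\Ga$.
\end{proof}

\paragraph{Example}
Return to $\frac1{11}(1,2,8)$, write $x,y,z$ for the coordinates, and take
\[
 \Ga=\{1,\ x,\ y,\ y^2,\ y^3,\ z,\ z^2,\ xy,\ xz,\ yz,\ yz^2\}.
\]
Here $[x^2]=y$, $[y^4]=z$ and $[z^3]=y$, so all the $d_i$ are $1$. The
shoulders $xy$, $y^3$, $z^2$ move round the cycle
\[
 y\cdot xy=\la_3z^2,\qquad x\cdot z^2=\la_2y^3,\qquad z\cdot y^3=\la_1xy .
\]
The $n_i$ are the first three vectors of \ref{ssec:exa}, and $T_\Ga$ is the
middle one of the four basic triangles in the regular triangle found there.

\section{Proof of Theorem~\ref{th:2}}

\paragraph{Each $T_\Ga$ belongs to a regular tesselation.}
Let $\tau$ be the regular triple $\bar n_1,\bar n_2,\bar n_3$. The entries of
$n_i$ are $p_i+1$, $-a_{ij}$ and $-a_{ik}$, so its balanced representative is
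\begin{equation}\label{eq:push}
 m_i=n_i+\min(a_{ij},a_{ik})\,u .
\end{equation}
Thus $m_i\ge n_i$ on $\R^2_\De$. It follows that $r>0$ in (\ref{eq:r}), and
that $T_\Ga\subset R_\tau$. By Lemma~\ref{lem:newton}, $R_\tau$ is a regular
triangle. Its tesselation is cut out by the lines on which some $m_i$, or
equivalently some $n_i$, is an integer. So $T_\Ga$ is one of its triangles.

\paragraph{Each triangle of the tesselations occurs exactly once.}
Let $w\in\De$ be general, and give $x_i$ the weight $w_i>0$. Distinct
monomials have distinct weights, so each character has a unique lightest
monomial. These form an $A$-graph $\Ga_w$: if a divisor of a monomial can be
replaced by a lighter one of the same character, then so can the monomial
itself.

For any $\Ga$, the ratios $g/[g]$ are monomials in the three coordinates of
$U_\Ga$, and they include those coordinates. So $w\in T_\Ga$ if and only if
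every $g/[g]$ has weight $\ge0$, that is, if and only if $\Ga=\Ga_w$. Thus $w$
lies in $T_\Ga$ for exactly one $\Ga$. By Theorem~\ref{th:1} it also lies in
exactly one triangle of the tesselations. Hence $\Ga\mapsto T_\Ga$ is a
bijection from $A$-graphs to these triangles.

\paragraph{The charts glue as in $Y_\Si$.}
View all the $B_\Ga$ as subrings of $\C[M]$ by restricting to the family of
free orbits, as in (\ref{eq:rho}). The intersection $U_\Ga\cap U_{\Ga'}$ is
the open subset of $U_\Ga$ where the monomial
\[
 \theta=\prod_{g\in\Ga'}c(g)=\prod_{g\in\Ga'}g\Big/\prod_{g\in\Ga}g
\]
is invertible. Exchanging $\Ga$ and $\Ga'$ inverts $\theta$, so
$B_\Ga[\theta^{-1}]=B_{\Ga'}[\theta]$. Therefore the exponent of $\theta$ is
$\ge0$ on the cone over $T_\Ga$, is $\le0$ on the cone over $T_{\Ga'}$, and
cuts out the same face of each. This face is the intersection of the two
cones, and its affine toric variety is $U_\Ga\cap U_{\Ga'}$.

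So $\Si$ is a fan, and $\ahilb=\bigcup U_\Ga$ is $Y_\Si$. The identification
respects the maps to $\C^3/A$, because $\rho(c(g))=g$ for every invariant
monomial $g$. \qed

\end{document}
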